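\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm i}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\eu}{\operatorname{eu}}
\title{All eigenvalues of a model associated with the tetrahedron equation.\\
Moving strings on the $N\times N$ torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the whole spectrum of Korepanov's hedgehog transfer matrix on the
$N\times N$ kagome torus, with any number of strings. The eigenvalues are
expressed through the solutions of $3N^2-3N+1$ explicit quadratic equations,
and we prove that this description is complete, multiplicities included.
As a consequence, the multiplicity of the eigenvalue~1 grows exponentially
with the area.
\end{abstract}

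\section*{Introduction}

This work takes up the eigenvalue problem for the `hedgehog' transfer
matrix~$T$ studied by Korepanov in \cite{I,II,III}. Paper~\cite{III} derives
from the tetrahedral Zamolodchikov algebra two kinds of eigenstates on a torus,
whose eigenvalues are roots of unity, and one `broken' string as a formal
eigenstate of the infinite lattice. The sequels \cite{IV,V}, collected
in~\cite{rev}, give formal states with several strings and nontrivial
eigenvalues, and \cite{V} records the finite lattice as an open problem.
Here we find all $2^{3N^2}$ eigenvalues on the $N\times N$ torus, $N\ge2$.

We act with $T$ on product vectors that depend on a spectral parameter~$z$.
Moving strings turn such a vector at $z=1$ into the one at $z=-1$. Parallel
strings of opposite signs obstruct each other, and we construct an operator
that lets them pass. A power of $T$ then becomes a product of ratios of one
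Baxter function.

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $X,Y,Z$ are
Pauli matrices. Take $\gamma_i\in(0,\pi/2)$ with sum~$\pi$, and put
$t_i=\sqrt{\cot\gamma_i}$, $\nu_i=t_jt_k$, so that $\sum\nu_i^2=1$. A hedgehog is
\begin{equation}
S=\Pi_++\Pi_-M,\quad \Pi_\pm=\tfrac12(1\pm Z_1Z_2Z_3),\quad
M=\nu_1Y_2X_3+\nu_2Y_3X_1+\nu_3Y_1X_2 .
\label{S}
\end{equation}
We have $M^2=S^2=1$. Conjugation by
$\operatorname{diag}(1,-\ii)\otimes1\otimes\operatorname{diag}(1,\ii)$ turns $S$
into the solution of~\cite{k2}, written as the static limit of the Zamolodchikov
model \cite{SMS}, \cite[Section 4.1]{BMOS} with angles $\pi-2\gamma_i$.

The faces of the kagome lattice are the points $n\in\mathbb Z^3$ of level
$n_1+n_2+n_3=0,1,2$, taken modulo the vectors $N(e_j-e_k)$. Those of level~1 are
the hexagons. For $n$ of level~0, the vertex $(n,i)$, of {\em type\/}~$i$,
touches the faces $n$, $n+e_j$, $n+e_k$, $n+e_j+e_k$. We call these its corners
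$00,10,01,11$. Each of the $N$ lines of {\em family\/}~$j$ separates the faces
with some value of $n_j$ (below it) from those with the next value (above it).
Every vertex carries a spin space $\C^2$. The operator $T$ applies $S$ to each
triple $(n,1),(n,2),(n,3)$, and then moves the spin at $(n,i)$ to
$(n+e_i-e_1,i)$.

Several tools are borrowed. The operator linear problem and its determinant are
due to Sergeev~\cite{S99}. A bilinear equation for such a determinant appears
in~\cite{S05}, and an analogue at odd roots of unity in~\cite{IKTY}. The exchange
of dimer loops comes from~\cite{GK}. Our product vectors are a version of the
$\psi$-vectors of~\cite{SBMS}, used as in Baxter's construction of the
$Q$-matrix~\cite{Bax}, and our spectral curve is a rational Harnack
curve~\cite{KO}. The vector bundle argument of Section~\ref{sec-count} follows a
standard pattern~\cite{Laz}. Bethe equations are known for three layers of the
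Zamolodchikov model~\cite{BM}, and spectral equations have recently been proposed
for the evolution operator of a different, $q$-oscillator, kagome
model~\cite{S25,S26}.

\section{Strings and the spectrum on a finite lattice}

\subsection{String sectors}

At a vertex of type $i$, assign $Y$ to the line of family $j$ and $X$ to the line
of family~$k$. Let $W_\ell$ be the product of these matrices along a line~$\ell$.
Applied to the vacuum, it creates a straight string of \cite{I,III}.

The operators $X_2Y_3$, $X_3Y_1$, $X_1Y_2$ commute with $S$. Hence $T$ commutes
with the $W_\ell$ of families 2 and~3, and shifts those of family~1 by one step
down. Parallel $W_\ell$ commute and non-parallel ones anticommute. So the state
space is a sum of {\em sectors\/} $\C^2\otimes H_\chi$, on which
\[
W_\ell=\chi_\ell\,\sigma_j\otimes1\qquad(\ell\text{ in family }j,\quad\chi_\ell=\pm1).
\]
Here $\sigma_1,\sigma_2,\sigma_3$ are Pauli matrices in the factor $\C^2$. Reversing
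all signs in two families gives the same sector. There are $2^{3N-2}$ sectors, and
\[
\dim H_\chi=2^g,\qquad g=3N^2-3N+1 .
\]
Let $r_j$ be the number of minus signs in family $j$. Let $d$ be the least period
of the signs in family~1, and let one period contain $d_+$ pluses and $d_-$ minuses.
Then $\chi$ belongs to an {\em orbit\/} of $d$ sectors permuted cyclically by~$T$.

\subsection{Baxter equations}

Put $a_1=1$, $a_2=e^{-2\ii\gamma_3}$, $a_3=e^{2\ii\gamma_2}$, and for $|z|<1$
\[
\xi_j^2=\ii\,\frac{a_j-z}{a_j+z},\qquad \vartheta_j=\arg\xi_j^2\in(0,\pi),\qquad
\arg\xi_j=\vartheta_j/2 .
\]
The points $\pm a_j$ cut the unit circle into six arcs. Let $I$ be the arc from
$a_1$ to $-a_2$. On it $\xi_1,\xi_2$ are real and $\xi_3$ is imaginary.

Put $D=3N^2/2$. Let $V$ be the space of holomorphic functions
$q\colon\{|z|<1\}\to\C^2$ that continue across the six arcs and satisfy two conditions.
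\begin{itemize}
\item[(a)] Near $a_j$, the components of $q$ with $\sigma_j=+1$ and $\sigma_j=-1$ equal
$\xi_j^{r_j}$ and $\xi_j^{N-r_j}$, respectively, times functions holomorphic at $a_j$.
The same holds near $-a_j$ with $1/\xi_j$ in place of $\xi_j$.
\item[(b)] The function $q^*$, defined as $z^{-D}$ times the continuation of $q$ across $I$,
is holomorphic for $1<|z|\le\infty$.
\end{itemize}
For instance, if $N$ is even and all $r_j=0$, then $V$ consists of the polynomial vectors of
degree at most $D$ for which $(1-\sigma_j)q$ is divisible by $(z^2-a_j^2)^{N/2}$.

Let $f_+(q)$ and $f_-(q)$ be the coefficients of $\xi_1^{r_1}$ and $\xi_1^{N-r_1}$ at $z=1$ in
the two $\sigma_1$-components of $q(z)$. Let $f'_\pm(q)$ be the same coefficients for $q(-z)$. Put
\[
\Lambda_\pm(q)=f'_\pm(q)/f_\pm(q).
\]

Consider the hexagon $\Delta=\{m:\ \sum m_j=0,\ |m_j|\le N\}$. It has $g$ interior lattice points.
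To each of them corresponds a unique point $p_m$ of the disc with
\[
\vartheta_j(p_m)-\vartheta_k(p_m)=\pi m_i/N,\qquad i=1,2,3 .
\]
Indeed, $\cot\vartheta_j=2\operatorname{Im}(z/a_j)/(1-|z|^2)$, so the disc is mapped
homeomorphically onto the plane $\sum\sin2\gamma_j\cot\vartheta_j=0$. When the differences of the
$\vartheta_j$ are fixed, this sum is monotone in their common shift and has exactly one zero.

Put $\sigma_{[m]}=1$ if all $m_j$ are even, and $\sigma_{[m]}=\sigma_j$ if only $m_j$ is even.
The {\em Baxter equations\/} are
\begin{equation}
B_m(q)=\det\bigl(q(p_m),\ \sigma_{[m]}\sigma_3^N\,q^*(1/\bar p_m)\bigr)=0,
\qquad m\text{ interior to }\Delta .
\label{B}
\end{equation}

\begin{theorem}
In every sector $\dim V=g+1$, and the equations \eqref{B} have exactly $2^g$ solutions in the
projective space $\mathbb P(V)$, counted with multiplicity. The characteristic polynomial of $T$ is
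\begin{equation}
\det(\lambda-T)=\prod_{\text{orbits}}\ \prod_{q}
\bigl(\lambda^d-\Lambda_+(q)^{d_+}\Lambda_-(q)^{d_-}\bigr)^2 ,
\label{main}
\end{equation}
where $q$ runs over the solutions for one sector of the orbit. A factor with exponent zero is
omitted, and the other $\Lambda_\pm(q)$ are finite.
\end{theorem}

Section~\ref{sec-strings} expresses $T^d$ through product vectors. Section~\ref{sec-det} finds the
spectrum of a determinant that annihilates these vectors. Section~\ref{sec-count} completes the proof.

\section{Product vectors and moving strings}
\label{sec-strings}

\subsection{The product vectors}
\label{sec-vec}

Write $z=e^{2\ii u}$ and $a_j=e^{-2\ii\varphi_j}$. At a vertex of type $i$, abbreviate $\xi=\xi_j$,
$\eta=\xi_k$, $t=t_i$, $\gamma=\gamma_i$. Then $\xi^2=\tan\alpha$ and $\eta^2=\tan\beta$, where
$\alpha=u+\varphi_j$ and $\beta=\alpha+\gamma$. Therefore
\begin{equation}
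1+t^2(\xi^2-\eta^2)+\xi^2\eta^2=0 .
\label{tan}
\end{equation}
Attach signs $s=\pm1$ to the faces. By \eqref{tan}, the matrix
\begin{equation}
K=s_{00}+\ii t\,s_{10}\,\xi X-t\,s_{01}\,\eta Y-\ii s_{11}\,\xi\eta Z
\label{K}
\end{equation}
is degenerate. Let $\varepsilon=s_{00}s_{10}s_{01}s_{11}$. When $s_{00}=s_{10}=s_{01}=1$, its kernel
contains the vector $\psi^\varepsilon=(\psi_0,\psi_1)$ defined, up to sign, by
\[
\psi_0^2=h(1+\ii\varepsilon\xi\eta)(\xi+\eta),\quad
\psi_1^2=h(1-\ii\varepsilon\xi\eta)(\xi-\eta),\quad
\psi_0\psi_1=-\ii th(\xi^2-\eta^2),
\]
with $h=e^{\ii u-\ii\varepsilon(\alpha+\beta)/2}\cos\alpha\cos\beta$. Expanding, we get
\begin{equation}
\begin{gathered}
\psi_0^2+\psi_1^2=2e^{\ii\varepsilon\gamma/2}e^{\ii u}\xi\cos\alpha,\qquad
\psi_0^2-\psi_1^2=2e^{-\ii\varepsilon\gamma/2}e^{\ii u}\eta\cos\beta,\\
\psi_0\psi_1=\ii t\sin\gamma\;e^{\ii u-\ii\varepsilon(\alpha+\beta)/2}.
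\end{gathered}
\label{psi}
\end{equation}
Up to constants, the right-hand sides are $\sqrt{a_j^2-z^2}$, $\sqrt{a_k^2-z^2}$, and $1$ (for
$\varepsilon=1$) or $z$ (for $\varepsilon=-1$). So $\psi^\varepsilon$ is holomorphic and nonzero in the
disc, and grows like $z^{1/2}$ at infinity. Also $\psi^+(-z)=\psi^+(z)$ and $\psi^-(-z)=Z\psi^-(z)$.

For general signs, obtain $\psi_v$ from $\psi^\varepsilon$ by applying $X$ if $s_{01}\ne s_{00}$, and then
$Y$ if $s_{10}\ne s_{00}$. Then $K\psi_v=0$. Put $\Psi(z,s)=\bigotimes_v\psi_v$. We claim that
\begin{equation}
\Psi(-z,s)=Z_s\Psi(z,s),\qquad Z_s=\prod_{v:\ \varepsilon_v=-1}Z_v .
\label{minus}
\end{equation}
Commuting $Z_v$ with these $X$ and $Y$ costs a factor $s_{10}s_{01}$ at each vertex with
$\varepsilon_v=-1$. In additive notation, the total exponent is
$\sum_v(s_{00}+s_{11}+1)(s_{10}+s_{01})$. It is even, because each hexagon adjacent to a triangle occurs
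twice among the vertices of that triangle, and each hexagon has six vertices. This proves \eqref{minus}.
Every line has an even number of vertices with $\varepsilon_v=-1$, so $Z_s$ commutes with all $W_\ell$.

Let $\ell$ be a line of family $j$, and let $y_v$ be the factor of $W_\ell$ at $v$. At $z=a_j$ the
matrices \eqref{K} on $\ell$ become $s_{00}-s_{01}Y$ and $s_{00}-s_{10}X$. So $\psi_v$ is an
eigenvector of $y_v$, and its eigenvalue is the product of the two face signs below $\ell$. At $z=-a_j$ it is
the product of the two signs above $\ell$.

By \eqref{psi}, the change $\xi_j\to-\xi_j$ near either point acts on $\psi_v$ as $\pm y_v$, the sign being
that eigenvalue. These signs multiply to~1 along $\ell$. Thus
\begin{equation}
\text{the change $\xi_j\to-\xi_j$ on the single line $\ell$ multiplies $\Psi$ by $W_\ell$.}
\label{mono}
\end{equation}
It follows that the projection of $\Psi(\cdot,s)$ to a sector lies in $V\otimes H_\chi$.

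\subsection{A string passes a row}

View the lattice as a cyclic stack in which the lines of family~1 alternate with {\em rows\/} of $N$ vertices
of type~1. Each line or row has a cyclic sequence $s^-$ of $2N$ face signs just below it, and a sequence $s^+$
just above it. The operator $T$ moves every line down through one row, by the product $\mathbf S$ of $N$ hedgehogs.

On a line we use the eigenvectors $(1,\pm1)$ of $X$ and $(1,\pm\ii)$ of $Y$, which $Z$ interchanges. Let
$e(s^\pm)$ be the product of these vectors in which $y_v$ equals the product of the two signs of $s^\pm$ at $v$.
At $z=1$, the factor of $\Psi$ on a line is a nonzero multiple of $e(s^-)$, and $Z_se(s^-)=e(s^+)$. Denote the factor
on a row by $A(s^-,s^+)$. We claim that
\begin{equation}
\mathbf S\bigl(A(s^-,s^+)\otimes e(s^+)\bigr)=e(s^-)\otimes Z_sA(s^-,s^+),
\label{row}
\end{equation}
where tensor factors are written from bottom to top.

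It suffices to consider one triangle. Let its type~1 vertex have $s_{00}=s_{10}=s_{01}=1$. The three spins are then in
a state $\Phi$ with $X_2\Phi=Y_3\Phi=\Phi$. Since $\xi_2=1/t_3$ and $\xi_3=\ii/t_2$ at $z=1$, the equation $ZK\psi=0$ reads
\begin{equation}
(-\nu_1Z+\nu_2X+\nu_3Y)\,\psi^\varepsilon=\varepsilon\psi^\varepsilon .
\label{type1}
\end{equation}
Now $Y_2X_3\Phi=Z_2Z_3\Phi$, so \eqref{type1} gives $\Pi_-M\Phi=\varepsilon\Pi_-\Phi$. Hence $S\Phi=\Phi$ for
$\varepsilon=1$, and $S\Phi=Z_1Z_2Z_3\Phi$ for $\varepsilon=-1$. The other choices of signs are reached with $X_3Y_1$ and
$X_1Y_2$, which commute with $S$ and with $Z_1Z_2Z_3$. This is \eqref{row}.

\subsection{Two strings pass each other}

Expand $K\psi_v=0$ on a line near $z=1$. Up to a scalar,
$\psi_v=(1+\frac12\xi_1b_vZ)\,|y\rangle+O(\xi_1^2)$, where $|y\rangle$ is the factor of $e(s^-)$ and
\[
b_v=t_3s_{10}s_{01}+\ii s_{00}s_{11}/t_3\ \ (\text{type }3),\qquad
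b_v=-\ii t_2s_{10}s_{01}-s_{00}s_{11}/t_2\ \ (\text{type }2).
\]
So the component with $W_\ell=-1$ begins with $\xi_1$ times a nonzero multiple of
\[
e_1(s^-,s^+)=\sum_vb_vZ_v\,e(s^-).
\]

Now place two lines of family~1 in the same gap between rows, and mark the upper one with primes. Order their vertices in the
direction $e_3-e_2$, from some origin. Define
\[
\Gamma=\sum_v\Bigl(\prod_{w<v}y_wy'_w\Bigr)Z_v\hat b_v,\qquad
\Gamma'=\sum_v\Bigl(\prod_{w<v}y_wy'_w\Bigr)Z'_v\hat b_v,
\]
where $\hat b_v=t_3y_v'+\ii y_v/t_3$ for type~3 and $\hat b_v=-\ii t_2y_v-y'_v/t_2$ for type~2. These operators send
$e(s^-)\otimes e(s^+)$ to $\pm e_1\otimes e(s^+)$ and to $\pm e(s^-)\otimes Z_se_1$. The sign is the same in both cases: it is the
product $s^-s^+$ at the origin.

Terms with different $v$ anticommute. The terms of $\Gamma$ and $\Gamma'$ with the same $v$ also anticommute, and their squares are
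$\pm(t^2+t^{-2})$. Hence
\begin{equation}
\Gamma^2=-\Gamma'^2=N(t_2^2+t_2^{-2}+t_3^2+t_3^{-2}),\qquad \Gamma\Gamma'=-\Gamma'\Gamma .
\label{cliff}
\end{equation}
On the subspace $WW'=-1$, define the {\em exchange operator\/} $E=\Gamma'\Gamma^{-1}$. It interchanges the values of $W$ and $W'$, and
\begin{equation}
E\bigl(e_1(s^-,s^+)\otimes e(s^+)\bigr)=e(s^-)\otimes Z_se_1(s^-,s^+).
\label{pass}
\end{equation}
A shift of the origin multiplies $\Gamma$ and $\Gamma'$, on the subspace $WW'=1$, by the same right factor. So $E$ does not depend on the origin.

\begin{lemma}
\label{lem-E}
We have $E^2=1$. The operator $E$ commutes with the $W_\ell$ of families 2 and~3, and with the passage of both lines through a row.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{cliff}. A transversal $W_\ell$ reverses the signs of $Z_v,Z'_v,y_v,y'_v$ at one vertex, and this leaves
$\Gamma$ and $\Gamma'$ unchanged.

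For the last claim, choose an origin that does not separate two vertices of one triangle. Let $S$ act on spins $1,2,3$, and $S'$ on spins $1,2',3'$.
Both commute with $w=X_2Y_3$ and $w'=X_2'Y_3'$. The passage reverses the order of vertices 3 and~2. Before and after it, their contributions to $\Gamma$ are
\begin{align*}
G&=Z_3\hat b_3+y_3y'_3Z_2\hat b_2=X_3/t_3-w'Z_2Y_3/t_2+Y_3'\,O,\\
\tilde G&=Z_2\hat b_2+y_2y'_2Z_3\hat b_3=t_2Y_2+t_3w'X_2Z_3+X_2'\,C,
\end{align*}
where $O=t_3Z_3+t_2Y_2Y_3$ and $C=X_2X_3/t_3-Z_2/t_2$. We must show that $SGS=S'\tilde GS'$.

If $Q$ anticommutes with $Z_1Z_2Z_3$, then $SQS=\Pi_+QM+\Pi_-MQ$. This gives
\begin{align*}
S'X_2'S'&=\nu_3Y_1+\nu_2X_1w'-\nu_1Z_1Y_3',\\
SX_3S&=\nu_1Y_2+\nu_3Y_1X_2X_3-\nu_2Y_1Z_2=t_3(t_2Y_2+\nu_3Y_1C),\\
SZ_2Y_3S&=-\nu_1X_2Z_3-\nu_3X_1X_2X_3+\nu_2X_1Z_2=-t_2(t_3X_2Z_3+\nu_2X_1C).
\end{align*}
Moreover, $MO+OM=4t_1t_2t_3X_1Y_2\Pi_+$, so $SOS=Z_1Z_2Z_3O=-\nu_1Z_1C$. Comparing the coefficients of $1$, $w'$ and $Y_3'$ proves the identity.

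Now interchange the two lines in $\tilde G$ and in $G$, and multiply on the right by $ww'$. The results are the contributions to $\Gamma'$ before and after the
passage, respectively. So the same identity applies to $\Gamma'$.
\end{proof}

\subsection{A power of the transfer matrix}

In a given sector the stack has three species of objects: rows, lines with $\chi_\ell=1$, and lines with $\chi_\ell=-1$. Consider motions of these objects that
preserve the order within each species. Assign to a motion the product of the operators $\mathbf S^{\pm1}$ and $E$ at its crossings.

This product depends only on the initial and final positions on the universal cover. Indeed, the positions form a convex set. A generic homotopy between two motions
only cancels a crossing against its inverse, commutes disjoint crossings, or passes through a triple crossing of three different species. Lemma~\ref{lem-E} shows that
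the product survives these events.

For $d_\pm>0$, let $U_\pm$ move each line of sign $\pm$ down to the place of the next line of that sign. These operators commute with all $W_\ell$, so they act on
$H_\chi$. Both $T^d$ and $U_+^{d_+}U_-^{d_-}$ move every line down through $d$ rows. Therefore
\begin{equation}
T^d=U_+^{d_+}U_-^{d_-}.
\label{Td}
\end{equation}

\begin{lemma}
\label{lem-U}
If $d_\pm>0$, the vectors $f_\pm(\Psi(\cdot,s))$ span $H_\chi$, and $U_\pm f_\pm(\Psi)=f'_\pm(\Psi)$.
\end{lemma}

\begin{proof}
Take the component of $\Psi$ with $W_\ell=\pm\chi_\ell$ in family~1. Its leading coefficient at $z=1$ is a nonzero multiple of a tensor product. The factors are $A$ on the rows,
$e(s^-)$ on the lines with $W_\ell=1$, and $e_1$ on the other lines.

Under $U_\pm$, each line with $W_\ell=1$ travels down. By \eqref{row} and \eqref{pass} it applies $Z_s$ to every object that it passes, and always carries the vector $e$ of the signs
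at its current position. It arrives carrying $e(s^+)=Z_se(s^-)$ of the line that it replaces. So $U_\pm$ acts as $Z_s$, and \eqref{minus} gives the stated formula.

For the spanning property, go down from each line with $W_\ell=1$. On that line, the vectors $e(s^-)$ span the subspace $W_\ell=1$. For fixed $s^+$ and varying $s^-$, the vectors $A$ span
the space of a row, by \eqref{type1}. Likewise the vectors $e_1$ span the subspace $W_\ell=-1$ of a line, because $\Gamma$ is invertible and diagonal on the upper line. By induction the products
span the whole component. It remains to project to the sector.
\end{proof}

\section{The operator determinant}
\label{sec-det}

\subsection{Its quaternion structure}

Join each vertex to its four faces. We get a bipartite graph on the torus, whose edges are the corners. Give a corner $e$ any weight $c_e\ne0$ and the matrix $X,1,Z,Y$ at its vertex, according
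as it is $00,10,01,11$. For a perfect matching $\mu$, let $c_\mu$ and $P_\mu$ be the products of the weights and of the matrices.

Let $N+m_j(\mu)$ be the number of vertices on a line of family $j$ that are matched to faces above it. Counting the faces in a strip shows that this does not depend on the line. Summing the levels
of all faces gives $\sum m_j=0$. Thus $m(\mu)\in\Delta$ is the homology class of $\mu$. Put
\[
F(x)=\sum_\mu\operatorname{sgn}(\mu)\,c_\mu P_\mu\,x^{m(\mu)}=\sum_mF_mx^m,\qquad x=(x_1:x_2:x_3).
\]

For the weights $c=(1,\ii t,-\ii t,-1)$ and $x_j=\xi_j^N$, this is, up to a scalar, the determinant of the linear system $XK\Psi=0$ in the unknowns $s_f\Psi$. Different rows of that system act on
different spins. So Cramer's rule applies, and
\begin{equation}
F(x(z))\,\Psi(z,s)=0 .
\label{FPsi}
\end{equation}

Let $\kappa_e=1$ for the corners $10$, and $\kappa_e=-1$ otherwise. Every face of the bipartite graph is a quadrilateral with exactly one corner $10$, so $\kappa$ is a Kasteleyn sign. By Kasteleyn's theorem
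on the torus~\cite{CR}, the sign $\theta=\operatorname{sgn}(\mu)\prod_{e\in\mu}\kappa_e$ depends only on $m(\mu)$ modulo~2, and its value on one class is opposite to that on the other three. By cyclic symmetry,
the exceptional class is~$0$. Define the scalar polynomial
\[
J(x^2)=\sum_\mu\theta(\mu)\,c_\mu^2\,x^{2m(\mu)} .
\]

\begin{lemma}
\label{lem-F}
On each sector, $F_m=\sigma_{[m]}\otimes h_m$ with commuting operators $h_m$. For any joint eigenvalue $(\tau_m)$ of the $h_m$, the matrix $\tau(x)=\sum\tau_m\sigma_{[m]}x^m$ satisfies
\begin{equation}
\det\tau(x)=\theta(0)\,J(x^2).
\label{norm}
\end{equation}
\end{lemma}

\begin{proof}
Two different matrices at one vertex commute up to the sign $-\kappa_e\kappa_{e'}$. Let $\mu,\mu'$ be matchings, and exchange them along one loop of their union, obtaining $\tilde\mu,\tilde\mu'$.
If the loop has $2l$ edges, then $P_\mu P_{\mu'}$ is multiplied by
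\[
(-1)^l\prod_{\text{loop}}\kappa_e=-\theta(\mu')\theta(\tilde\mu').
\]
The product of the weights and of the permutation signs is unchanged. So all terms with $\mu\ne\mu'$ cancel in $\sum\theta(m')F_mF_{m'}x^{m+m'}$, and this sum equals $J(x^2)$.

In a single product $F_mF_{m'}$, the pairs with a contractible loop cancel in the same way. In any other pair all loops have primitive classes $\pm h$. Their number is even if $m\equiv m'\pmod 2$, and odd otherwise.
Exchanging all loops, we find that $F_m$ and $F_{m'}$ commute in the first case, and commute up to $-\theta(m)\theta(m')$ in the second. These are the commutation rules of $\sigma_{[m]}$ and $\sigma_{[m']}$.

Finally, counting anticommuting factors along a line of family $j$ gives $W_\ell F_m=(-1)^{m_j}F_mW_\ell$. This proves the form of $F_m$. The sum computed above is then $\theta(0)$ times the product of $\tau$ and its adjugate.
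\end{proof}

\subsection{Its spectrum}

Let $m$ lie on a side of $\Delta$. Then all vertices on the lines of one family are matched to the same side of those lines. Each strip between the lines can be matched in two ways, which differ by a zigzag path running along a line.
One of the resulting $P_\mu$ is the product of all $W_\ell$ of another family.

So on this side $F$ is a product of $W$'s times a multiple of a monomial times $\prod_\ell(1+\rho^\pm_\ell W_\ell x^h)$. Here $h$ is the primitive direction of the side. Up to a fixed phase, $\rho_\ell^\pm$ is the alternating product
of the weights along the zigzag above or below~$\ell$. In particular, the boundary $h_m$ are scalars on each sector.

Fix these boundary coefficients. Then \eqref{norm} is a system of $g$ quadratic equations for the $g$ interior $\tau_m$. If $m$ is a vertex of the Newton polygon of $\tau$, then $x^{2m}$ has coefficient $\pm\tau_m^2$ in $\det\tau$. Hence
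\begin{equation}
\tau\ne0\quad\Longrightarrow\quad\det\tau\ne0 .
\label{aniso}
\end{equation}
So the system has no solutions at infinity, and $\tau\mapsto\det\tau$ defines a finite map $\C^g\to\C^g$ of degree~$2^g$.

\begin{lemma}
\label{lem-spec}
For all weights and in every sector, the joint spectrum of the $h_m$ consists of these $2^g$ solutions, with multiplicities.
\end{lemma}

\begin{proof}
By continuity we may take generic weights. Normalize $\tau$ and $J$ by their coefficients at a vertex of $\Delta$, and fix $\chi$ and all $\rho_\ell^\pm$.

We first show that the spectrum depends only on the squares $c_e^2$. Change the signs of some $c_e$ while keeping all $\rho^\pm_\ell$. Let $\mathcal U$ be the set of vertices with an odd number of changes. Since $\rho^+_\ell\rho^-_\ell$ is
unchanged, $\mathcal U$ meets every line evenly.

Now, any set of vertices that meets every {\em face\/} evenly is a sum of lines modulo~2. To see this, label the kagome edges on the universal cover by $0,1$, constantly along lines, so that the two labels at a vertex differ exactly on the given set.
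Evenness on faces makes this possible. A period changes all labels by a constant. This constant is zero, because each generating period preserves some line.

By duality, $\mathcal U$ is a sum of vertex sets of faces. Changing all signs around one face only changes the sign of $F$, so we may assume that $\mathcal U$ is empty. An even change at a vertex is, up to an overall sign, conjugation by a Pauli matrix.
Hence the new $F$ is $\pm PFP^{-1}$ for a product $P$ of Pauli matrices. The zigzag products $\rho_\ell^\pm W_\ell$ are unchanged, so $P$ commutes with all $W_\ell$. The normalized spectrum is therefore unchanged.

Our bipartite graph is minimal: its zigzags run along the lines, and on the universal cover two of them share at most one edge. For a minimal graph, the spectral transform is birational \cite{Fock,GGK}. It sends the edge weights, modulo gauge, to the curve $J=0$,
an effective divisor of degree $g$ on it, and a matching of the zigzags with its points at infinity. So for fixed generic zigzag values, the map from the weights $c_e^2$ to the interior coefficients of $J$ is dominant, with irreducible general fibre.

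Thus every loop of generic $J$'s is, up to homotopy, the image of a loop of weights. These loops permute the $2^g$ solutions transitively, since the space $\C^g$ of the $\tau$'s is irreducible. They preserve the spectrum, which has $2^g$ elements. So every solution occurs once.
\end{proof}

\subsection{Perturbed lines}
\label{sec-pert}

To remove degeneracies, give each line of family $j$ its own function
\[
\xi_\ell^2=\frac{\sin(u+\varphi_\ell)}{\cos(u+\varphi'_\ell)}=\text{const}\cdot\frac{z-a_\ell}{z-b_\ell},
\]
with real $\varphi_\ell,\varphi'_\ell$ close to $\varphi_j$. At a vertex we have two pairs of linear forms in $(\cos u,\sin u)$. After the four forms are rescaled by constants close to~1, the second pair is a rotation of the first by an angle close to $\gamma$.
The identities behind \eqref{K} and \eqref{psi} are homogeneous in these forms. So they again define $\psi_v$, and the constants are absorbed in the weights $c_e$.

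Properties \eqref{mono} and \eqref{FPsi} persist, now with $x_j=\prod\xi_\ell$ over family~$j$. Up to a common factor, the numbers $\kappa_ec_e^2$ at a vertex are the coefficients of the linear relation among $1,\xi^2,\eta^2,\xi^2\eta^2$. So up to rescalings, $J$ depends rationally
on the $a_\ell,b_\ell$, and $J(x(z)^2)=0$.

\begin{lemma}
\label{lem-generic}
For generic $a_\ell,b_\ell$, the polynomial $J$ is irreducible. Every solution $\tau$ of \eqref{norm} is simple, and the matrix $\tau(x)$ is nonzero whenever $x_1x_2x_3\ne0$.
\end{lemma}

\begin{proof}
These are algebraic conditions, so it suffices to check them for one algebraically independent choice in an extension of $\C$. Take the field of generalized series in a large variable $L$, with $\log|L^a|=a$. Number the lines so that their families follow the pattern $1,2,3,1,2,3,\dots$.
Put $a_\ell=L^{\alpha_\ell}$ and $b_\ell=L^{\beta_\ell}$, with rationally independent $\alpha_1<\beta_1<\alpha_2<\beta_2<\cdots$.

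In the region $|a_\ell|\le|z|\le|b_\ell|$, the quantity $\log|(z-a_\ell)/(z-b_\ell)|$ takes all real values. For $\ell'\ne\ell$ the corresponding quantity is constant: it equals $\alpha_{\ell'}-\beta_{\ell'}$ if $\ell'>\ell$, and $0$ if $\ell'<\ell$.
So the tropicalization of the curve $x(z)^2$ contains $N$ straight lines in each of three directions. By rational independence these lines are distinct. No three are concurrent, because the concurrency condition involves $\beta_\ell-\alpha_\ell$ for the middle one of the three numbers.

The unit segments dual to these lines add up to $\Delta$. Hence $J$ is the irreducible equation of the curve, and its tropical curve is exactly this arrangement. By tropical duality \cite[Section 3.1]{MS}, the concave hull of $m\mapsto\log|J_m|$ divides $\Delta$ into unit parallelograms.
In particular, every lattice point is a vertex of this hull.

The argument for \eqref{aniso} shows that this hull is twice the concave hull of $\log|\tau_m|$. So $|\tau_m|^2=|J_m|$, and $|\tau_{m'}\tau_{m''}|<|J_m|$ whenever $m'+m''=2m$ and $m'\ne m''$. After rescaling, the Jacobian of \eqref{norm} is therefore diagonal with unit entries, up to small terms.
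This proves simplicity.

At any $x$, the largest terms of $\tau(x)$ belong to vertices of one parallelogram. These are distinct modulo~2, so the terms contain different $\sigma_{[m]}$ and cannot cancel.
\end{proof}

\section{Completeness of the Baxter equations}
\label{sec-count}

\subsection{The number of solutions is finite}

We return to the unperturbed model.

\begin{lemma}
\label{lem-finite}
Let $q\ne0$ solve \eqref{B}. Then $f_\pm(q)\ne0$ if $d_\pm>0$. Also, $q(p_m)$ and $q^*(1/\bar p_m)$ are not both zero for any $m$. Consequently \eqref{B} has finitely many solutions in $\mathbb P(V)$.
\end{lemma}

\begin{proof}
The last claim follows from the first, since a projective variety of positive dimension meets the hyperplane $f_\pm=0$.

{\em The curve.} Let $\mathcal S$ be the smooth toric surface of $\Delta$. Let $\hat C$ be the smooth four-sheeted cover of the $z$-sphere given by $x_j=\pm\xi_j^N$, and let $C$ be its image in $\mathcal S$. The map $\hat C\to C$ is birational. Indeed, $z=1$ is the only preimage of its image under $z\mapsto x^2$,
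and there
\[
\frac{d}{du}\log\frac{\xi_2^2}{\xi_3^2}=\frac2{\sin2\gamma_3}+\frac2{\sin2\gamma_2}\ne0 .
\]
The curve $C$ meets each boundary divisor with multiplicity $2N$. So $C^2=24N^2$ and $\eu(\cO_C)=6N-12N^2$, where $\eu$ denotes the Euler characteristic of a sheaf. The curve $\hat C$ consists of four spheres for even $N$, and has genus~3 for odd~$N$. In both cases
\[
\delta=\eu(\cO_{\hat C})-\eu(\cO_C)=4g+12\lfloor N/2\rfloor .
\]
Continuing across $I$, we obtain
\begin{equation}
x_j(1/\bar p_m)/x_j(p_m)=\pm e^{-\ii N\vartheta_j(p_m)},
\label{node}
\end{equation}
with signs $1,1,(-1)^N$ for $j=1,2,3$. Projectively, this is a change of signs of the $x_j$. Let the change $x_j\to-x_j$ act on $\C^2$ by $\sigma_j$. Then the change \eqref{node} acts by $\sigma_{[m]}\sigma_3^N$, up to a scalar. So each $m$ gives four pairs of points of $\hat C$, each pair having a single image in $C$.

{\em The bundle.} The function $q$ defines an equivariant map $\hat C\to\mathbb P^1$ of degree $4D-4\omega$. Here $\omega$ is the sum of the orders in $z$, possibly half-integer, of the zeros of the vector $q$ on the sphere. Let $\mathcal N$ be the pull-back of $\cO(1)$. Let $\mathcal M$ be the $\cO_C$-submodule of its direct image generated by
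the two components of $q$, and let $l$ be the colength of $\mathcal M$. The kernel $\mathcal G$ of $\cO_{\mathcal S}^2\to\mathcal M$ is a vector bundle of rank two. By Riemann--Roch,
\[
c_1(\mathcal G)^2=24N^2,\qquad c_2(\mathcal G)=\eu(\mathcal M)-\eu(\cO_C)=6N^2+\delta-(4\omega+l).
\]

This bundle is slope-semistable. Otherwise its unique maximal destabilizing subsheaf would give an equivariant rational map $\mathcal S\dashrightarrow\mathbb P^1$. In suitable coordinates, this is a rational function with $\phi(-x,y)=-\phi(x,y)$ and $\phi(x,-y)=1/\phi(x,y)$. Its order at $x=0$ would be both odd and zero.

Bogomolov's inequality says that a semistable bundle of rank two on a smooth projective complex surface has $c_1^2\le4c_2$ \cite[Theorem 3.4.1]{HL}. Therefore
\begin{equation}
4\omega+l\le\delta .
\label{bog}
\end{equation}

{\em Local contributions.} Each $m$ contributes at least~4 to $4\omega+l$. Indeed, either $q$ vanishes at one of the two points, or \eqref{B} imposes one condition on $\mathcal M$ at each of the four pairs. If $q$ vanishes at both points, the contribution is at least~8.

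There are also twelve points of $C$ over the $\pm a_j$. At such a point, let $o_\pm$ be the orders of the two $\sigma_j$-components of $q$ in the variable $\xi=\xi_j^{\pm1}$. Put $o=\min o_\pm$ and $e=|o_+-o_-|$. By (a), $e\equiv N\pmod2$ and $e\ge N-2o$. The share of this point in $4\omega$ is $o$.

Functions on $\hat C$ above the point split into even and odd parts under $x_j\to-x_j$, each of rank one over $\C\{\xi^2\}$. The odd part of $\cO_C$ vanishes to order at least $N$ in $\xi$. The ratio of the components of $q$, taken in the order that makes it regular, is odd and has order~$e$. So the total contribution is at least
\[
o+\lfloor\min(e,N)/2\rfloor\ \ge\ \lfloor N/2\rfloor .
\]
If $d_\pm>0$ and $f_\pm(q)=0$, then over $z=1$ we have $o\ge1$ and $e\ge N-2o+2$, so this inequality is strict.

The lower bounds add up to $\delta$. By \eqref{bog}, none of them can be strict.
\end{proof}

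\subsection{Proof of the Theorem}

Conditions (a) and (b) describe $V$ as the space of sections of a vector bundle of rank two on the sphere. They are consistent, because the six local monodromies $(-1)^{r_j}\sigma_j^N$ have product $(-1)^N=(-1)^{2D}$. The determinant of two sections is $\prod_j(z^2-a_j^2)^{N/2}$ times a polynomial of degree at most $2D-3N$.
So the bundle has degree $2D-3N=g-1$, and $\dim V\ge g+1$.

By Lemma~\ref{lem-finite}, $g$ quadrics cut out a finite set in $\mathbb P(V)$. Hence $\dim V=g+1$, the bundle has no first cohomology, and there are $2^g$ solutions by B\'ezout's theorem.

Now take generic perturbations as in Subsection~\ref{sec-pert}, tending to zero. In (a), replace $\xi_j^{r_j}$ and $\xi_j^{N-r_j}$ by the products of the $\xi_\ell$ with $\chi_\ell=-1$ and with $\chi_\ell=1$, respectively. The bundle varies holomorphically and has no first cohomology. So $V$ varies continuously, together with the functionals $f_\pm,f'_\pm$,
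which evaluate the holomorphic factors at $z=\pm1$. By \eqref{mono}, the projection of $\Psi$ still lies in $V\otimes H_\chi$.

Define the perturbed $p_m$ with $N\vartheta_j$ replaced by the sum of $\arg\xi_\ell^2$ over family~$j$. The unperturbed equations for $p_m$ come from a homeomorphism, so the perturbed ones have solutions that converge to the old points. The relation \eqref{node} holds for them too. Thus the perturbed system \eqref{B} also has $2^g$ solutions, and they converge to
the unperturbed ones with multiplicities.

Suppose that $d_+>0$; otherwise interchange the signs $\pm$ below. By Lemma~\ref{lem-U}, we can choose $2^g$ configurations $s$ for which the vectors $f_+(\Psi(\cdot,s))$ form a basis of $H_\chi$. They remain a basis under small perturbations. Let $Q(z)$ be the matrix with columns $\Psi(z,s)$, and put
\[
\mathbf Q(z)=Q(z)\,f_+(Q)^{-1}\in V\otimes\operatorname{End}H_\chi .
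\]

By Lemmas \ref{lem-spec} and~\ref{lem-generic}, the perturbed $h_m$ have $2^g$ distinct joint eigenvalues $\tau$. Pair a joint eigencovector with any combination of the columns of $Q$. By \eqref{FPsi}, the result is a function $q\in V$ with $\tau(x(z))q(z)=0$.

By \eqref{node}, the matrices $\tau$ at $p_m$ and at $1/\bar p_m$ are conjugate by $\sigma_{[m]}\sigma_3^N$. They are nonzero by Lemma~\ref{lem-generic}. So the two columns in \eqref{B} lie in the kernel of one nonzero $2\times2$ matrix, and $q$ solves~\eqref{B}.

For a given $\tau$, these functions $q$ form a nonzero linear space of solutions. It is one-dimensional, since there are finitely many solutions. Hence $\mathbf Q(z)$ is diagonal in the eigenbasis of the $h_m$. Its entries $q_\tau$ are solutions normalized by $f_+(q_\tau)=1$.

Different $\tau$ give different solutions. For if $q_\tau=q_{\tau'}$, then $\det(\tau-\tau')$ vanishes on the curve $J=0$. As a polynomial in $x^2$, it has only exponents interior to $\Delta$. Since $J$ is irreducible with Newton polygon $\Delta$, this determinant is zero, and $\tau=\tau'$ by \eqref{aniso}. So the $q_\tau$ exhaust all $2^g$ solutions.

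Let the perturbation tend to zero. We obtain commuting operators $\mathbf Q(z)$ whose joint spectrum is the set of solutions of \eqref{B}, with multiplicities. For $d_\pm>0$ the operator $f_\pm(\mathbf Q)$ is invertible by Lemma~\ref{lem-finite}. Lemma~\ref{lem-U} then gives
\[
U_\pm=f'_\pm(\mathbf Q)\,f_\pm(\mathbf Q)^{-1}.
\]
By \eqref{Td}, the eigenvalues of $T^d$ on $H_\chi$ are $\Lambda_+(q)^{d_+}\Lambda_-(q)^{d_-}$. On the sum of the $d$ sectors of an orbit, the characteristic polynomial of $T$ is $\det(\lambda^d-T^d)$, taken over one sector $\C^2\otimes H_\chi$. This proves \eqref{main}.
\hfill$\square$

\subsection{Eigenstates, and the eigenvalue 1}

Let $\zeta_1,\dots,\zeta_g$ be affine coordinates on the hyperplane $f_+=1$ in $V$. The coordinates $\hat\zeta_a$ of $\mathbf Q$ are commuting operators with $B_m(\hat\zeta)=0$. For a simple solution $\zeta$, put
\[
\mathcal B=\det\Bigl(\frac{\partial B_m}{\partial\zeta_a}\Bigl(\frac{\hat\zeta+\zeta}2\Bigr)\Bigr)_{m,a}.
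\]
The $B_m$ are quadratic, so this matrix annihilates the column $\hat\zeta-\zeta$. By Cramer's rule, $(\hat\zeta_a-\zeta_a)\mathcal B=0$. On the joint eigenvector with eigenvalue $\zeta$, the operator $\mathcal B$ acts as the Jacobian, which is nonzero. So the image of $\mathcal B$ is spanned by that eigenvector $\Omega$.
For each of the $d$ corresponding roots $\lambda$ of \eqref{main}, and any $\Omega_0\ne0$ in $\C^2$, the vector $\sum_{l=0}^{d-1}\lambda^{-l}T^l(\Omega_0\otimes\Omega)$ is an eigenstate of~$T$.

\begin{corollary}
The eigenvalue $1$ of $T$ has multiplicity at least $2^{3N(N+1)/2-1}/N$.
\end{corollary}

\begin{proof}
The involution $q(z)\mapsto q(-z)$ preserves $V$. Three consecutive monodromies have a scalar product, and $p_{-m}=-p_m$. So the involution takes $B_m$ to a multiple of $B_{-m}$. On the even and on the odd part of $V$, the system therefore reduces to $B_0$ and $(g-1)/2$ other equations. The dimensions of the two projective subspaces add up to $g-1$.

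For even $q$, the function $q^*$ is either always odd or always even. In the first case $B_0$ vanishes on both parts, so both have projective dimension $(g-1)/2$, by finiteness. In the second case every odd $q$ vanishes at both $0$ and $\infty$. By Lemma~\ref{lem-finite} there are then no odd solutions, so the even part has projective dimension $(g+1)/2$.

In either case B\'ezout's theorem gives at least $2^{(g-1)/2}$ even solutions, with multiplicity. They have $\Lambda_\pm=1$. There are at least $2^{3N-2}/N$ orbits, each factor in \eqref{main} is squared, and $T$ is unitary, hence diagonalizable.
\end{proof}

\section{Discussion}

\subsection{An eigenvalue that is not a root of unity}

Take $N=2$ and $(r_1,r_2,r_3)=(0,1,1)$. Let $q$ be a constant vector with $\sigma_1=1$, multiplied by $\sqrt{(z^2-a_2^2)(z^2-a_3^2)}$ and by a polynomial of degree four. The equations \eqref{B} then only require a zero at $p_m$ or at $1/\bar p_m$ for $m=\pm(1,0,-1)$ and $m=\pm(1,-1,0)$.

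Choose the zeros $p_m$ and $-1/\bar p_m$ for $m=(1,0,-1)$, and the zeros $\pm p_{(1,-1,0)}$. This gives the eigenvalue $\Lambda_+=e^{-2\ii\vartheta_1(p_m)}$. The equation for $p_m$ yields
\[
\tan^2\vartheta_1=\frac{\sin2\gamma_1+\sin2\gamma_3}{\sin2\gamma_2},\qquad\text{so}\qquad\operatorname{Re}\Lambda_+=-\nu_2^2 .
\]
Thus, unlike the eigenvalues found on the torus in \cite{I,III}, this one varies with the angles.

\subsection{General conclusions}

We have found that
\begin{itemize}
\item
on the $N\times N$ torus, one system of quadratic equations accounts for every eigenvalue of the hedgehog transfer matrix, with any number of strings;
\item
the equations depend on the strings only through $r_1,r_2,r_3$, while the arrangement of the moving strings only selects a root of the Baxter ratios;
\item
parallel strings of opposite signs pass through each other by means of the involution $E$, which makes both ratios $\Lambda_+$ and $\Lambda_-$ necessary;
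\item
the multiplicity of the eigenvalue~1 is at least the square root of the dimension of the state space.
\end{itemize}
We have not solved the equations \eqref{B} in closed form, and our formula for eigenstates applies to their simple solutions. Tori of other shapes are not covered, because Lemma~\ref{lem-generic} uses the fact that two non-parallel lines cross exactly once. Identifying the formal broken strings of \cite{III} with limits of these eigenstates as $N\to\infty$ also remains open.

\end{document}
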